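\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\bT}{\mathsf{T}}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Boundary images of CAT(0) geodesics]{Equivariant images of CAT(0) geodesics that realize every continuum in the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a group $G$ acting geometrically on CAT(0) spaces $X$ and $Y$, and a $G$-equivariant quasi-isometry $f\colon X\to Y$, such that every subcontinuum of $\partial Y$, including $\partial Y$ itself, is the accumulation set of $f(c)$ for some geodesic ray $c$. For each $d\geq1$ the spaces can be chosen of dimension $d+1$ so that every continuum of dimension at most $d$ occurs, which is optimal. In particular these accumulation sets need not be nullhomotopic in $\partial Y$. This answers a question of Staley.
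\end{abstract}

\maketitle

\section{Introduction}

A proper CAT(0) space $Y$ is compactified by its visual boundary $\partial Y$; our reference for this material is \cite{BH}. When a group $G$ acts geometrically on two such spaces $X$ and $Y$, there is a $G$-equivariant quasi-isometry $f\colon X\to Y$, unique up to bounded distance. Bowers and Ruane \cite{BR} observed that $f$ need not extend to the boundaries, and Croke and Kleiner \cite{CK} showed that $\partial X$ and $\partial Y$ need not even be homeomorphic.

The \emph{boundary limit} of a subset of $Y$ is the set of its accumulation points in $\partial Y$. If $c$ is a geodesic ray in $X$, the boundary limit of $f(c)$ is a continuum, that is, a nonempty compact connected metrizable space. Staley \cite{St} proved that every finite dimensional continuum arises in this way up to homeomorphism. He uses the groups $F_n\times\Z^n$, and he obtains all continua of dimension $d$ from spaces of dimension $2d+3$. His continua lie in a simplex in $\partial Y$. Guilbault and Mooney \cite{GM} showed that, for these groups, all the points of $\partial Y$ associated to one point of $\partial X$ lie in the image of a cell. Staley asked whether a boundary limit is always nullhomotopic in $\partial Y$ \cite[Section 5]{St}.

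We show that there is in general no restriction on the position of a boundary limit.

\begin{theorem}\label{T:Main}
Let $Q$ be a finite connected piecewise Euclidean complex of nonpositive curvature. There are a group $G$ acting freely and geometrically on CAT(0) complexes $X$ and $Y$ of dimension $\max\{2,\dim Q\}$, and a $G$-equivariant quasi-isometry $f\colon X\to Y$, such that:
\begin{enumerate}
\item $\partial Y$ is connected and contains the boundary of the universal cover of $Q$;
\item a subset of $\partial Y$ is the boundary limit of $f(c)$ for some geodesic ray $c$ in $X$ if and only if it is a continuum.
\end{enumerate}
In particular, there is a ray $c$ such that $f(c)$ accumulates at every point of $\partial Y$.
\end{theorem}

A suitable choice of $Q$ gives the sharp form of Staley's theorem and a negative answer to his question, already for $2$-complexes.

\begin{theorem}\label{T:Sharp}
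For every $d\geq1$ there are $G$, $X$, $Y$ and $f$ as above, with $\dim X=\dim Y=d+1$ and $\dim\partial Y=d$, such that the boundary limits of the sets $f(c)$ are, up to homeomorphism, exactly the continua of dimension at most $d$. One of them is a $d$-sphere which is a retract of $\partial Y$, and so is not nullhomotopic in $\partial Y$.
\end{theorem}

These dimensions cannot be lowered. Indeed $\dim\partial Y=\operatorname{cd}G-1$ for torsion-free $G$, by a theorem of Bestvina \cite{Be}.

Our starting point is an example of Cashen \cite{Ca}, who applied a logarithmic spiral map to the universal cover of a plane with a disc removed. His spaces are not cocompact. We place uncountably many such spiral surfaces inside one cocompact space, in such a way that the inner edge of the surface can follow any path in $G$. The relations of $G$ are chosen by a device of Wise \cite{Wi}.

We write $s\Gamma$ for a metric graph $\Gamma$ with lengths multiplied by $s$. The length of a path $V$ is $|V|$, and its reverse is $\bar V$. We use the link condition in the following form \cite{BB}: a finite $2$-complex whose faces are geodesic polygons of constant curvature at most $0$ is nonpositively curved if and only if no link contains a cycle shorter than $2\pi$.

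Section \ref{S:construct} constructs $G$, $X$, $Y$ and $f$. Section \ref{S:images} produces a ray from each infinite positive word in certain generators. Section \ref{S:limits} chooses the word and proves both theorems, and Section \ref{S:remarks} contains some remarks. Three technical proofs are postponed to Section \ref{S:lemmas}.

\section{Constructing $G$, $X$, $Y$, and $f$}\label{S:construct}

We will build a finite complex $K$ with two metrics of nonpositive curvature. The metrics differ on a $2$-dimensional subcomplex $N$, which we construct first.

\subsection{Tiles}
A \emph{tile} is a compact nonpositively curved piecewise Euclidean $2$-complex with finitely many distinguished locally convex subgraphs, its \emph{sides}. Distinct sides meet in finitely many points, called \emph{corners}, and no point is on three sides. The \emph{angle} at a corner is the distance, in its link, between the directions of one side and those of the other.

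Suppose that finitely many tiles are attached to a finite metric graph $E$, possibly disconnected, by a locally isometric immersion of each side. The \emph{corner graph} has the points of $E$ as its vertices. Each corner contributes an edge, which joins the two images of the corner in $E$ and whose length is the angle.

\begin{lemma}\label{L:glue}
If the corner graph has no cycle shorter than $2\pi$, the resulting complex is nonpositively curved. In its links, distinct directions of $E$ at one point of $E$ are at least $\pi$ apart, and directions of $E$ at $x$ and at $x'$ are at least as far apart as $x$ and $x'$ are in the corner graph.
\end{lemma}

The proof is in Section \ref{S:lemmas}.

\subsection{Graphs and routes}
Let $n$ be a large integer, to be fixed last. Let $\Theta$ be the graph with vertex set $\Z/6$ and with $n$ unit edges from $t$ to $t+1$, labeled $1,\dots,n$. Its points have a coordinate $t\in\R/6\Z$. For integers $m\neq0$ and $m'$, the formula $t\mapsto mt+m'$ defines a label-preserving immersion $\Theta\to\Theta$. Let $a_\nu$ be the edge from $0$ to $1$ with label $\nu$.

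Form $\Gamma$ from two copies $\Theta'$ and $\Theta''$ of $\Theta$ by identifying their vertices $1,\dots,5$. Call the two copies of $0$ respectively $p$ and $q$. Write $\psi$ for the map $t\mapsto7t$ of $\Theta$ or of $\Gamma$; it fixes every vertex. A \emph{route} is a locally injective edge path $V$ from $p$ to $q$. Let $\chi(V)\in\Z$ be the total change of $t$ along $V$, so that $\chi(\psi V)=7\chi(V)$.

Let $\mu$ be a large multiple of $6$, and put
\[
(m_1,m_2,m_3,m_4)=(\mu,\ \mu+4,\ 4\mu+9,\ 4\mu+8),\qquad D=m_1+m_2+m_3+m_4 .
\]
Each $m_i$ is divisible by $2$ or by $3$, and
\begin{equation}\label{E:m}
m_1^2-m_2^2+m_3^2-m_4^2=1,\qquad m_1-m_2+m_3-m_4=-3 .
\end{equation}
Let $\Gamma^+$ be the chain of six graphs
\[
\Theta,\quad m_1\Gamma,\quad m_2\Gamma,\quad m_3\Gamma,\quad m_4\Gamma,\quad 5\Theta ,
\]
joined successively by gluing $0$ to $p$, $q$ to $q$, $p$ to $p$, $q$ to $q$, and $p$ to $0$. Define $\varphi\colon\Gamma^+\to\Gamma$ as follows. The first graph goes to $\Theta'$ by $t\mapsto1-t$, and the last goes to $\Theta''$ by $t\mapsto 1+5t$. On $m_i\Gamma$ use $t\mapsto m_it+1$, exchanging $\Theta'$ and $\Theta''$ when $i$ is odd. This is well defined because $m_it+1\not\equiv0\pmod 6$ for integers $t$.

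All five junctions go to the vertex $1$. At each junction, the directions from one side go into $\Theta'$ and those from the other side go into $\Theta''$. Thus $\varphi$ is a locally isometric immersion. It commutes with $\psi$, where $\psi$ acts on $\Gamma^+$ piece by piece.

For a route $V$ and a label $\nu$, the path $\bar a_\nu V\bar VV\bar Va_\nu$ runs through the six pieces of $\Gamma^+$. Its image under $\varphi$ is a route $V*\nu$, and
\begin{equation}\label{E:star}
|V*\nu|=D|V|+6,\qquad \chi(V*\nu)=6-3\chi(V).
\end{equation}
In particular the condition $\chi\equiv5\pmod7$ passes from $V$ to $V*\nu$.

\subsection{A spiral pattern}
For a large integer $r$, define $h>0$ by
\[
z_0=h-\ii,\qquad z_1=h+5\ii,\qquad \omega=z_1/z_0,\qquad |\omega|^r=7,
\]
and let $\kappa=\arg\omega$. Both $h$ and $1/\kappa$ grow like $\sqrt r$. Fix $r$ so that $h\geq10$ and $r\sin(\kappa/2)\geq7\pi$.

We work in the universal cover of $\mathbb C\setminus\{0\}$, on which the argument is real valued and multiplication by $\omega$ adds $\kappa$ to it. For a small real number $\delta$, put
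\[
x_1=7D|z_1|e^{\ii\delta},\qquad y_1=z_1+H,
\]
where $H>0$ is the unique solution of $|x_1-y_1|=7H$. Let $z_j$, $y_j$, $x_j$ be the products of $z_1$, $y_1$, $x_1$ with $\omega^{j-1}$. Let $u_j$ divide $[x_j,x_{j+1}]$ in the ratio $(m_1+m_2):(m_3+m_4)$. \emph{Column $j$} of the pattern consists of
\begin{itemize}
\item the \emph{lower} triangles $z_jz_{j+1}y_{j+1}$ and $z_jy_{j+1}y_j$;
\item the \emph{upper} triangles $y_ju_jx_j$, $y_jy_{j+1}u_j$ and $y_{j+1}x_{j+1}u_j$;
\item the trapezoid between $[x_j,x_{j+1}]$ and $(1+6/D)[x_j,x_{j+1}]$.
\end{itemize}
In column $0$ the trapezoid has inner side $42D$ and height $42h$, and its outer side overhangs the inner one by $42$ and by $5\cdot42$.

We now cut the triangles into right triangles. Give the vertices the weights
\begin{gather*}
w(z_j)=\tfrac32|z_j|^2,\qquad w(y_j)=0,\qquad w(x_j)=49w(z_j),\\
w(u_j)=w(x_j)+42^2|\omega|^{2j}(m_1^2-m_2^2).
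\end{gather*}
For an edge $AB$, the points $M$ with $|AM|^2+w(A)=|BM|^2+w(B)$ form a line perpendicular to $AB$. It crosses the line $AB$ at the \emph{foot} of the edge. The three such lines of a triangle meet at its \emph{center}. Direct computation gives the following facts.
\begin{enumerate}
\item[(a)] The foot of $z_0z_1$ is $z_1$, since $w(z_1)-w(z_0)=36$. The foot of $y_0y_1$ is its midpoint.
\item[(b)] By \eqref{E:m}, the point $u_0$ and two feet cut $[x_0,x_1]$ into pieces of lengths $42m_1,\dots,42m_4$.
\item[(c)] The edge $x_0y_0$ is seven times as long as $z_0y_0$, and the two are divided by their feet in the same ratio.
\end{enumerate}

Let $\mu\to\infty$ and $\delta\to0$. After a similarity, the configuration converges to
\[
x_0=h-\ii,\quad x_1=h+5\ii,\quad u_0=h+\ii/5,\quad y_j=x_j/8,\quad z_j=0,
\]
and the rescaled weights, which were $O(\mu)$ and have been divided by a quantity of order $\mu^2$, tend to $0$. The limits of the three upper triangles and of $z_0y_1y_0$ are acute. So for large $\mu$ and small $\delta$, each of these four triangles has its center in its interior and its feet in the interiors of its edges. Joining the center to the vertices and feet cuts it into six right triangles. The remaining triangle $z_0z_1y_1$ has a right angle at $z_1$, and its center is the foot of $z_1y_1$. The same rule cuts it into three right triangles.

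Orient the new edges from vertex to foot, from foot to center, and from vertex to center. Every right triangle then has the form
\[
A\to M\to C,\qquad A\to C,\qquad\text{with the right angle at }M.
\]
From now on the faces of the pattern are these right triangles and the trapezoids.

Fix such a $\mu$, and two such values $\delta_X>\delta_Y$. We take $\mu$ large enough, and both values small enough, that the edge $x_0y_0$ makes an angle less than $\pi/4$ with the inward radial direction at $x_0$. Everything below is done for both values of $\delta$, with identical combinatorics.

\subsection{The complex $N$}
The lower triangles, the upper triangles and the trapezoids of columns $0,\dots,r-1$ form three \emph{blocks} $\bL$, $\bU$ and $\bT$. We call the inner boundary of a block its bottom, the outer boundary its top, and the ends at $j=0$ and $j=r$ its left and right ends. The right end is seven times as long as the left.

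Take two copies of each block, indexed by $\beta\in\Z/2$. Stack $\bL_\beta$, $\bU_\beta$, $\bT_\beta$ as in the pattern. Identify the top of $\bT_\beta$ with the bottom of $\bL_{\beta+1}$, and the right end of each block with the left end of its other copy. This gives a torus. The identifications rescale lengths, but the angles at each vertex add up to $2\pi$.

Replace each face of the torus by a tile.
\begin{itemize}
\item A right triangle $AMC$ becomes $|AM|\Gamma\times|MC|\Gamma$. Its sides are $\Gamma\times\{p\}$, $\{q\}\times\Gamma$ and the diagonal. They stand for $AM$, $MC$ and $AC$, with $p$ the tail and $q$ the head of each edge.
\item The trapezoid in column $j$ becomes $42\Gamma^+\times42h\Theta$, scaled by $|\omega|^j$. Its sides are the four copies of $\Gamma$ in $\Gamma^+\times\{0\}$, the top $\Gamma^+\times\{1\}$, and the diagonals of the two copies of $\Theta\times\Theta$. The last two are its \emph{legs}.
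\end{itemize}
Links in a product are joins, so the corner angles of each tile are the angles of its face.

The graph $E$ has one component for each edge of the torus, a scaled copy of $\Gamma$ or, for a leg, of $\Theta$. Sides are attached by the identity, with two exceptions. Sides on the right end of a block are attached by $\psi$, and the tops of the trapezoid tiles are attached by $\psi\varphi$. By (a) and (b) all these maps are locally isometric. Apart from isolated points, the corner graph consists of one circle of length $2\pi$ for each vertex of the torus.

We obtain $N$ by three modifications, and we follow their effect on the corner graph.

\emph{Folding.} Identify the left end $x_0y_0$ of $\bU_0$ with the left end $z_0y_0$ of $\bL_1$, using $\psi$ on each of the two halves. That is, delete the two components of $E$ on the former end, and compose the maps that went to them with $\psi$. This is locally isometric by (c). The six vertices involved are distinct in the torus. Two pairs of circles are joined at one point each. The circles of the two feet are joined at a pair of points antipodal in both. No short cycle appears.

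\emph{Covering.} Put $\lambda(A)=1$ for vertices $A$ on the bottom of $\bU_0$, including feet, and $\lambda(A)=0$ for its other vertices. Let $U$ be the union of the tiles of $\bU_0$, glued only along the interior edges of the block. Define $\Phi\colon U\to\R/\Z$ on the tile of $AMC$ by
\[
\Phi(t,t')=\bigl(\lambda(M)-\lambda(A)\bigr)t+\bigl(\lambda(C)-\lambda(M)\bigr)t'.
\]
On the side standing for any edge $A\to B$ this is $(\lambda(B)-\lambda(A))t$, so $\Phi$ is well defined. Replace $U$ by its sevenfold cover
\[
\widetilde U=\{(x,s)\in U\times\R/7\Z : \Phi(x)\equiv s \bmod 1\}.
\]
Since $\Phi$ vanishes on the top and bottom of $U$, each of these has seven disjoint lifts, indexed by $s\in\Z/7$. Attach $\bL_0$ and $\bT_0$ to the lifts with $s=0$. Attach the left and right ends of $\widetilde U$ by projecting to $U$ and proceeding as before.

In the corner graph, each arc or circle coming from $\bU_0$ is replaced by seven copies. The copies stay joined only at endpoints which lie on the left or right end of the block. The only arcs with both endpoints of this kind are at the feet of those two ends, and they have length $\pi$. Again no short cycle appears.

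\emph{Capping.} Form a disc from $r$ isosceles triangles around a common apex, with bases of lengths $|y_jy_{j+1}|$ for $0\leq j<r$. Choose the length of the equal sides so that the largest apex angle is $\kappa$. Every apex angle is at least $\frac27\sin(\kappa/2)$, so their sum is at least $2\pi$. Cut these acute triangles into right triangles using zero weights, and replace the right triangles by tiles as above. Attach the boundary of this \emph{cap} to the lift $s=5$ of the bottom of $U$.

At each $y_j$ with $0<j<r$, the block $\bU$ has angle $\pi+\kappa$ and the cap has angle at least $\pi-\kappa$. At each foot between them both have angle $\pi$. The two corners $y_0$ and $y_r$ of $\bU$ have angles adding to $\pi+\kappa$, and the cap joins their lifts into a single arc of length at least $2\pi$. So there is still no short cycle.

Let $N$ be the result. Let $v\in N$ be the point at which folding joined the vertex $x_0$ of $\bU_0$ to the vertex $z_0$ of $\bL_1$. The left leg of $\bT_0$ runs between these two vertices, so its edges $a_1,\dots,a_n$ are loops at $v$.

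\begin{proposition}\label{P:N}
The complex $N$ is nonpositively curved. In the link of $v$, the initial directions of the $a_\nu$ are at least $\pi$ apart, and so are the terminal directions. Each initial direction is at least $3\pi/2$ from each terminal direction.
\end{proposition}

\begin{proof}
We apply Lemma \ref{L:glue}. The two ends of the leg lie on the circles of $x_0$ and $z_0$, and these circles meet only at the point of the fold. On the first circle, the distance from the leg to that point exceeds $3\pi/4$ by our choice of $\mu$ and $\delta$. On the second it is $\pi-\arg z_1>3\pi/4$.
\end{proof}

In each tile, the union of the sides is connected and carries the fundamental group. Hence the image $\bar E$ of $E$ in $N$ carries $\pi_1N$. It has $O(n)$ edges, with lengths independent of $n$.

\subsection{The complex $K$}
Let $\Sigma$ be a closed hyperbolic surface with simple closed geodesics $\alpha$ and $\alpha'$ of equal length which meet once, at right angles. Take copies $\Sigma_1,\dots,\Sigma_{n'}$, and glue $\alpha'_i$ to $\alpha_{i+1}$ so that all the crossing points become a single point $v$. Call the result $S$. In its link at $v$, the directions of $\alpha_i$ and $\alpha_j$ are $|i-j|\pi/2$ apart for $i\neq j$. Put $b_l=\alpha_{4l}$.

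Take the wedge of $N$ and $S$ at $v$, together with a disjoint copy of $Q$. Add a unit segment from $v$ to every other vertex of $\bar E$ and to every vertex of $Q$. Using these segments, each edge of $\bar E$ or of $Q$ becomes a geodesic loop at $v$ which meets $v$ only at its ends. Call these the \emph{edge loops}. Also choose a finite generating set of $\pi_1\Sigma$, closed under inverses, consisting of geodesic loops which meet $v$ only at their ends. Call their copies in $S$ the \emph{surface loops}.

We attach discs along the following paths.
\begin{enumerate}
\item[(I)] For each edge loop $\tau$, a path $\tau b_{l_1}\cdots b_{l_R}$. No $b_l$ is used twice in the whole list.
\item[(II)] For each surface loop $\tau$, a path $\tau a_{\nu_1}\cdots a_{\nu_R}$. No ordered pair of consecutive $a$'s is used twice in the whole list.
\end{enumerate}
Regard each path as a polygon in which $\tau$ and its two neighbors form one side, and each other loop is a side. Choose $R$, independently of $n$, so that in both metrics each perimeter exceeds $2\pi$ times the longest side. Condition (I) can be met with $n'=O(n)$. There are then $O(n)$ paths of type (II). An Euler circuit in the complete directed graph with loops on $n$ vertices is a word of length $n^2+1$ with no repeated pair. Cutting it into pieces meets condition (II) once $n$ is large. This fixes $n$.

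Build each disc from isosceles triangles around a common apex, with equal sides as long as the longest side of the polygon. If the triangles are Euclidean, the central angle exceeds $2\pi$ and the polygon angles are at least $2\pi/3$. We use instead triangles of slightly negative curvature, so that the central angle still exceeds $2\pi$ and the polygon angles exceed $\pi/2$. Let $K$ be the resulting complex.

\begin{proposition}\label{P:K}
Both metrics on $K$ are nonpositively curved, and $Q$ and the $\Sigma_i$ are locally convex. Near each point of $S\setminus\{v\}$ the curvature has a negative upper bound. The group $\pi_1K$ is generated by the surface loops, and each of its elements is a positive word in $a_1,\dots,a_n$.
\end{proposition}

\begin{proof}
Away from $v$, we have locally glued half-discs along geodesic segments. This preserves upper curvature bounds and the convexity of the old pieces \cite[II.11.1]{BH}.

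Near $v$ the complex is $2$-dimensional, and we check the link. The ends of the loops $\tau$ contribute arcs of length $\pi$, each joining the link of $S$ to another component of the old link. A cycle that uses one such arc uses two. Any other new cycle consists of arcs from polygon corners, each longer than $\pi/2$, and gaps between them in the link of $N$ or in that of $S$. In either case, the corner arcs form a simple bipartite graph, its distinct vertices are at least $\pi$ apart in the old link, and the two ends of each arc are at least $3\pi/2$ apart. So a cycle with one corner arc has a gap of length at least $3\pi/2$. A cycle with two or three corner arcs has a gap of length at least $\pi$. In all cases, including that of four or more arcs, the length is at least $2\pi$. The link of $\Sigma_i$ is a circle of length $2\pi$, so it is isometrically embedded in the link of $K$.

The edge loops and surface loops generate $\pi_1K$. By (I) the surface loops suffice. By (II) the inverse of each surface loop, and therefore each surface loop, is a positive word in the $a_\nu$.
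\end{proof}

Let $G=\pi_1(K,v)$, and let $X$ and $Y$ be the universal cover of $K$ with the metrics given by $\delta_X$ and $\delta_Y$. The two versions of $K$ are identified by a homeomorphism which is the identity in the product coordinates of each tile. Its lift is our equivariant quasi-isometry $f\colon X\to Y$. Let $o$ be a lift of $v$, and let $\widetilde N\subset Y$ be the preimage of $N$.

\section{Geodesic images under $f$}\label{S:images}

Fix an infinite sequence of labels $\nu_1,\nu_2,\dots$, and put $g_k=a_{\nu_1}\cdots a_{\nu_k}\in G$. The goal of this section is the following.

\begin{proposition}\label{P:ray}
There are a geodesic ray $c$ in $X$, a constant $M$, and integers $l(t)\to\infty$ whose values have bounded gaps, such that for all large $t$ the point $f(c(t))$ is joined to $g_{l(t)}o$ by at most $M$ geodesic segments of $Y$, each contained in $\widetilde N$.
\end{proposition}

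We first construct a flat surface containing $c$. Choose a route $V_0$ with $\chi(V_0)=12$, and put $V_k=V_{k-1}*\nu_k$. By \eqref{E:star}, $\chi(V_k)\equiv5\pmod7$ for all $k$. Put
\[
\eta=r\kappa+\arg z_1-\delta>0,\qquad \xi_k=|V_k|e^{-\ii k\eta}.
\]
By \eqref{E:star} again,
\[
\xi_{k+1}z_{j+r}=\Bigl(1+\frac6{D|V_k|}\Bigr)\xi_kx_j .
\]
\emph{Stage $k$} consists of the upper triangles of the columns $j\geq0$ and the lower triangles of the columns $j\geq r$, all multiplied by $\xi_k$, together with the trapezoids between $\xi_k[x_j,x_{j+1}]$ and $\xi_{k+1}[z_{j+r},z_{j+r+1}]$ for $j\geq0$.

The stages $k\geq 0$ fit together into a simply connected region $F$ in the universal cover of $\mathbb C\setminus\{0\}$. The boundary of $F$ consists of the \emph{floor} $\xi_0z_r,\xi_0z_{r+1},\dots$ and the \emph{staircase}, whose $k$-th step is the path
\begin{equation}\label{E:step}
\xi_kz_r,\quad \xi_ky_r,\quad\xi_ky_{r-1},\ \dots,\ \xi_ky_0,\quad\xi_kx_0,\quad\xi_{k+1}z_r .
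\end{equation}
We have one such region for each value of $\delta$.

\begin{lemma}\label{L:sheet}
There is a map from $F$ to the universal cover of $K$, with image over $N$, which sends $\xi_kz_r$ to $g_ko$. Straight segments in the interior of $F$, and edges of the staircase, are sent to geodesics. The map $f$ carries the image of each face for $\delta_X$ to the image of the same face for $\delta_Y$.
\end{lemma}

\begin{proof}
A route $V$ determines a locally isometric map of a right triangle, enlarged by the factor $|V|$, into its tile. The image is $\{(V(s),V(s')):s'\leq s\}$. Likewise, a route $V$ and a locally injective path $a$ from $0$ to $1$ in $\Theta$ determine a map of a trapezoid into a trapezoid tile. The image is the part of the product of the paths $\bar aV\bar VV\bar Va$ and $a$ lying between the two legs.

For $\beta\geq0$, send the columns $\beta r\leq j<(\beta+1)r$ of stage $k$ to the blocks with index $\beta\bmod2$, using $V=\psi^\beta V_k$ and $a=\psi^\beta a_{\nu_{k+1}}$. Both lengths carry the factor $7^\beta=|\omega|^{\beta r}$, so the faces have the correct sizes. The maps agree across the ends of blocks, which are attached by $\psi$. They agree across the tops of the trapezoids because $\psi\varphi$ sends the top path to $\psi^{\beta+1}V_{k+1}$.

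For even $\beta$ we must lift the upper block to $\widetilde U$. Choose the lift whose top has $s=0$. Its bottom then has $s=\chi(\psi^\beta V_k)=7^\beta\chi(V_k)$. If $\beta>0$ this is $0$ modulo $7$, so the bottom matches the lower block. If $\beta=0$ there is no lower block to match, and $s=5$. We have defined a map $F\to N$.

Consider the image of the step \eqref{E:step}. The part from $\xi_ky_r$ to $\xi_ky_0$ is the boundary of the cap, filled in using the route $V_k$. The fold makes the part from $\xi_ky_0$ to $\xi_kx_0$ the reverse of the part from $\xi_kz_r$ to $\xi_ky_r$. The last edge is $a_{\nu_{k+1}}$. So the step is a loop homotopic to $a_{\nu_{k+1}}$, and the lift sending $\xi_0z_r$ to $o$ sends $\xi_kz_r$ to $g_ko$.

Adjacent faces of $F$ go to different tiles, so the induced maps on links are locally injective. At an inner point of one of the segments in the statement, the two directions of the segment are therefore joined in the link of $K$ by a locally injective path of length $\pi$. That link is a graph with no cycle shorter than $2\pi$, so the two directions are at distance $\pi$. The image is thus a local geodesic, and hence a geodesic. The assertion about $f$ is immediate from the product coordinates.
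\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ray}]
A point of $F$ in stage $k$ and column $j$ has argument
\begin{equation}\label{E:arg}
j\kappa-k\eta+O(1).
\end{equation}
In particular the $l$-th step of the staircase has arguments $-l\eta+O(1)$. The number $\kappa$ is the same for both metrics, whereas $\eta_X<\eta_Y$.

In the region for $\delta_X$, start at a point of the floor whose argument exceeds all arguments on the staircase, and move radially outward. The argument is monotone along the floor and along each spiral separating two stages. So this ray stays in $F$ and crosses the stages in order. Its image $c$ is a geodesic ray in $X$.

Suppose that $c(t)$ is in stage $k$ and column $j$. By \eqref{E:arg}, $j\kappa=k\eta_X+O(1)$. Hence $f(c(t))$ is the image of a point in the region for $\delta_Y$ with argument
\[
-k(\eta_Y-\eta_X)+O(1).
\]
Move radially inward from this point until the boundary of the region is reached. For large $k$ the argument is too small for this to happen on the floor. So it happens on the staircase, at a step
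\[
l(t)=k(1-\eta_X/\eta_Y)+O(1).
\]
From there, a bounded number of staircase edges lead to $\xi_{l(t)}z_r$. Lemma \ref{L:sheet} now gives the required segments.
\end{proof}

\section{Positive words and boundary limits}\label{S:limits}

We must choose the labels so that the segments in Proposition \ref{P:ray}, although long, are hardly visible from $o$.

A \emph{plane} is a component of the preimage in $Y$ of one of the surfaces $\Sigma_i$. It is a convex copy of the hyperbolic plane. For a point $x$ on a plane $\Pi$, the \emph{depth} of $x$ in $\Pi$ is its distance from the nearest point projection of $o$ to $\Pi$. The following lemma is proved in Section \ref{S:lemmas}.

\begin{lemma}\label{L:deep}
Let $x_k$ be points on planes, with depths tending to infinity. Suppose that $y_k$ is joined to a point at bounded distance from $x_k$ by a bounded number of geodesics contained in $\widetilde N$. Then a subsequence of $(y_k)$ converges to $\xi\in\partial Y$ if and only if the same subsequence of $(x_k)$ does.
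\end{lemma}

\begin{lemma}\label{L:path}
Every continuum $Z\subset\partial Y$ is the boundary limit of a proper rectifiable path $\gamma\colon[0,\infty)\to Y$ such that each $\gamma(t)$ lies on a plane, at a depth tending to infinity with $t$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the set of points reached at time $k$ by the rays from $o$ to $Z$. It is compact and connected, so its open $1$-neighborhood is path connected. Fix a ray from $o$ to $Z$. Choose a loop in this neighborhood which is based at the time $k$ point of the ray and passes within $1$ of every point of $Z_k$. Joining successive loops along the ray gives a proper path with boundary limit $Z$.

The surface loops generate $G$. Moreover the planes through any point of $Go$ form a chain in which consecutive planes share a line through that point. We can therefore follow our path, at bounded distance, by points $p_j\in Go$ with $d(p_j,p_{j+1})$ bounded, and choose planes $\Pi_j$ so that $p_j$ lies on a line $\ell_j\subset\Pi_j\cap\Pi_{j+1}$.

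Put $L_j=\sqrt{d(o,p_j)}$, which tends to infinity. There is a point $x_j\in\ell_j$ within $3L_j$ of $p_j$ whose depth is at least $L_j$ in both $\Pi_j$ and $\Pi_{j+1}$, since each of these two conditions excludes an interval of length at most $2L_j$. Join $x_{j-1}$ to $x_j$ by the geodesic in $\Pi_j$. If it enters the disc of radius $\min\{L_{j-1},L_j\}$ about the projection of $o$, replace that part by an arc of the bounding circle. The resulting path has depth tending to infinity. Its $j$-th piece is within $O(L_j)$ of $p_j$, which is sublinear in $d(o,p_j)$, so its boundary limit is still $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The universal cover of $Q$ is convex in $Y$, so its boundary embeds in $\partial Y$. The group $G$ is generated by the one-ended groups $\pi_1\Sigma_i$, and consecutive ones have infinite intersection. In an action on a tree with finite edge stabilizers, they would all fix the same vertex. By Stallings' theorem $G$ is one-ended, so $\partial Y$ is connected. This proves (1).

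For any ray $c$, the path $f\circ c$ is proper. Its boundary limit is the intersection of the closures of its tails, and so is a continuum.

Conversely, let $Z\subset\partial Y$ be a continuum and take $\gamma$ from Lemma \ref{L:path}. Follow $\gamma$ at bounded distance by a sequence in $Go$ with bounded steps, starting at $o$. The steps range over a finite subset of $G$, so by Proposition \ref{P:K} they are positive words in the $a_\nu$ of bounded length. Concatenating them gives an infinite word $a_{\nu_1}a_{\nu_2}\cdots$. The associated points $g_ko$ have boundary limit $Z$, and they lie at bounded distance from points of $\gamma$ whose depths tend to infinity.

Let $c$ be the ray of Proposition \ref{P:ray}. By Lemma \ref{L:deep}, the points $f(c(t))$ and $g_{l(t)}o$ have the same accumulation points as $t\to\infty$. The values $l(t)$ tend to infinity and have bounded gaps, so the set of these accumulation points is $Z$.
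\end{proof}

For Theorem \ref{T:Sharp} we need a complex $Q$ with a large boundary. For $d\leq3$ one could use the Menger boundaries of Dymara and Osajda \cite{DO}. The next statement, proved in Section \ref{S:lemmas}, covers all $d$.

\begin{proposition}\label{P:universal}
For every $d\geq1$ there is a right-angled Artin group whose Salvetti complex $Q$ has dimension at most $d+1$, and such that every compact metric space of dimension at most $d$ embeds in the boundary of the universal cover of $Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:Sharp}]
Apply Theorem \ref{T:Main} to this $Q$. Every continuum of dimension at most $d$ embeds in $\partial Y$, and so is homeomorphic to a boundary limit. Since $K$ is aspherical, \cite{Be} gives
\[
d\leq\dim\partial Y=\operatorname{cd}G-1\leq\dim K-1\leq d .
\]
This determines the dimensions and excludes all other continua. Finally, a map to $S^d$ from a closed subset of a compactum of dimension at most $d$ extends over that compactum \cite[Theorem VI.4]{HW}. So every $d$-sphere in $\partial Y$ is a retract.
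\end{proof}

\section{Remarks}\label{S:remarks}

The last argument shows more. In Theorem \ref{T:Sharp}, a boundary limit which admits an essential map to $S^d$ is never nullhomotopic in $\partial Y$. For $d=1$ this applies to the circle, the solenoids and the Menger curve.

The only property of the pair of parameters that we used is the inequality $\delta_X>\delta_Y$. Their difference can be arbitrarily small. It controls only the rate at which $f(c)$ reads the word $a_{\nu_1}a_{\nu_2}\cdots$.

In Staley's examples $X$ and $Y$ are the same cube complex, and $f$ comes from an automorphism of $G$. We do not know whether Theorem \ref{T:Main} can be achieved with either of these extra properties.

\section{Links, projections, and boxes}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{L:glue}]
Each link in the glued complex is a union of links of points of tiles, glued along directions of $E$. Each of these \emph{pieces} embeds, because the attaching maps are immersions and the corner graph has no short loop. Cut a locally injective path in the link into maximal subpaths lying in single pieces.

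Consider a subpath whose ends are directions of sides. If they belong to different sides, the subpath \emph{crosses} a corner, and its length is at least the angle. If they belong to the same side, call it a \emph{reflection}. A reflection has length at least $\pi$, since sides are locally convex and tiles are nonpositively curved. The crossings form a walk in the corner graph. This walk can reverse along an edge only if a reflection intervenes, since consecutive subpaths lie in different pieces.

Now take a cycle in the link. If it lies in one piece, or if its walk contains a cycle of the corner graph, its length is at least $2\pi$. Otherwise the walk is a closed walk in a tree. If the walk is constant, the cycle consists of at least two reflections. If not, the walk reverses at least twice, which again requires two reflections. This verifies the link condition.

In the same way, a locally injective path between distinct directions at one point of $E$ contains a reflection, or its walk contains a cycle. A path from a direction at $x$ to a direction at $x'$ is at least as long as its walk.
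\end{proof}

The next lemma is a version of the contraction property of rank one geodesics; compare \cite{BF}. For a geodesic $\sigma\colon[0,L]\to Y$, let $\pr\colon Y\to[0,L]$ be nearest point projection. It is $1$-Lipschitz.

\begin{lemma}\label{L:proj}
There are constants $C_0$ and $C_1$ such that the following hold for every geodesic $\sigma$ contained in a plane.
\begin{enumerate}
\item If $z\in[x,y]$ and $\pr x+2C_0\leq\pr z\leq\pr y-2C_0$, then $d(z,\sigma)\leq2C_0$.
\item The projection of a geodesic contained in $\widetilde N$ has diameter at most $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{P:K}, no nondegenerate flat triangle in $Y$ has a side in a plane. We claim that there is $\epsilon>0$ such that, for every unit segment $[a,b]$ in a plane,
\[
\pi/8\leq\angle_a(x,b)\leq\pi/2\quad\Longrightarrow\quad\angle_a(x,b)+\angle_b(x,a)\leq\pi-\epsilon .
\]
Otherwise take a sequence along which the sum tends to $\pi$. By cocompactness we may assume that the segments converge. The comparison triangles show that $x$ goes to infinity, so we may assume that it converges in $\partial Y$. Angles are upper semicontinuous, so the limiting ideal triangle has two angles in $(0,\pi)$ with sum $\pi$. It is therefore flat \cite[II.9.2, II.9.3]{BH}, a contradiction.

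For $s<\pr x$, let $\theta(s)$ be the angle at $\sigma(s)$ between $x$ and the forward direction of $\sigma$. Then $\theta(s)\leq\pi/2$. If $\theta(s)\geq\pi/8$ and $s+1<\pr x$, the claim gives $\theta(s+1)\geq\theta(s)+\epsilon$. Hence $\theta(s)<\pi/8$ whenever $s\leq\pr x-C_0$, where $C_0=2+\pi/\epsilon$. The same holds with $\sigma$ reversed.

In the situation of (1), put $a=\sigma(\pr z-C_0)$ and $b=\sigma(\pr z+C_0)$. Then $\angle_a(x,z)\geq3\pi/4$, so $\angle_z(x,a)\leq\pi/4$. Similarly $\angle_z(y,b)\leq\pi/4$. Thus $\angle_z(a,b)\geq\pi/2$, and $d(z,a)\leq d(a,b)=2C_0$.

If (2) failed, then by (1) arbitrarily long geodesics in $\widetilde N$ would lie within $2C_0$ of geodesics in planes. Translating and passing to a limit, we would obtain a line in $\widetilde N$ parallel to a line in a plane. The two bound a flat strip, which must have width zero. This is impossible, because $N\cap S=\{v\}$.
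\end{proof}

\begin{proof}[Proof of Lemma \ref{L:deep}]
Let $\sigma\colon[0,L]\to Y$ be the geodesic to $x_k$ from the projection of $o$ to the given plane, so that $L$ is the depth. Then $\pr o=0$ and $\pr x_k=L$. By Lemma \ref{L:proj}(2), $\pr y_k\geq L-O(1)$. For large $k$, Lemma \ref{L:proj}(1) shows that $[o,x_k]$ and $[o,y_k]$ both pass within $2C_0$ of $\sigma(L/2)$. This point is at distance at least $L/2$ from $o$. The lemma follows from convexity of the metric.
\end{proof}

The boxes in the last proof are those used by Buyalo and Schroeder \cite{BS} to embed hyperbolic space in a product of trees. We restrict the commutation relations so that their limits remain distinct in the visual boundary.

\begin{proof}[Proof of Proposition \ref{P:universal}]
Give $\R^d$ the sup norm, and put $\rho=5d+6$. For a \emph{color} $i\in\{0,\dots,d\}$ and a \emph{level} $j\geq1$, consider the grid of points with some coordinate in $\rho^{-j}(\Z+\frac i{d+1})$. The components of the complement of its closed $\rho^{-j-1}$-neighborhood are the \emph{boxes} of color $i$ and level $j$.

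Since $\rho\equiv1\pmod{d+1}$, the frontier of a box lies in every grid of the same color and higher level. So the frontiers of distinct boxes of one color and of levels at most $j$ are at least $\rho^{-j-1}$ apart. Also, each coordinate of a point is closer than $\rho^{-j}/(2d+2)$ to the level $j$ values of at most one color. Hence every point lies in some box of level $j$ at distance more than $\rho^{-j-1}$ from its frontier.

\emph{The group.} Let $V$ be a box of level $j$, and $U\neq V$ a box of level at most $j$. Say that $V$ \emph{cuts} $U$ if $\overline V$ meets $\partial U$; the colors are then different. Say that $U$ is \emph{near} $V$ if $d(\partial U,\overline V)\leq3\rho^{1-j}$. The number of boxes near $V$ is uniformly bounded. Working greedily, level by level, we can give each box a number from a fixed finite set so that $V$ has a different number from every other box that is near $V$, or near a box near $V$.

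The \emph{type} of a box consists of its color, its number, and the list of numbers of the boxes that it cuts. Our group has two generators for each type, distinguished by a \emph{bit} $0$ or $1$. Two generators commute exactly when their colors differ and the number of one is in the list of the other. At most $d+1$ generators commute pairwise, so $\dim Q\leq d+1$. Whatever the bits, we have:
\begin{enumerate}
\item[(i)] If $V$ cuts $U$, their generators commute.
\item[(ii)] If $U$ has level less than the level $j$ of $V$, if $d(\partial U,\overline V)\leq\rho^{1-j}$, and if $V$ does not cut $U$, then their generators do not commute.
\end{enumerate}
To see (ii), note that if $V$ cuts $W$, then one of $U$ and $W$ is near the other, so the number of $U$ is not in the list of $V$. If $U$ cuts $W$, then $W$ is near $U$, which is near $V$, so the number of $V$ is not in the list of $U$.

\emph{The map.} Let $Z$ be a compact metric space of dimension at most $d$. By a theorem of Hurewicz \cite{Hu}, there is a continuous map $g\colon Z\to\R^d$ with totally disconnected fibers. For each box $V$ we will choose below a continuous function $g^{-1}(\overline V)\to\{0,1\}$. For $z\in Z$, list the boxes containing $g(z)$, ordered by level and then by color, and give each the bit assigned to $z$. This defines an infinite positive word $W(z)$, with between $1$ and $d+1$ letters at each level. It is a shortest edge path from the identity in the universal cover of $Q$.

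Partially order the letters of $W(z)$ by declaring that an earlier letter \emph{precedes} a later one if their generators are equal or do not commute, and taking the transitive closure. We claim that $U$ precedes $V$ whenever $U$ has lower level and is not cut by $V$. Use induction on the level $j$ of $V$. If $d(\partial U,\overline V)\leq\rho^{1-j}$, apply (ii). Otherwise $U$ has level less than $j-1$. Choose a box $V'$ of level $j-1$ containing $g(z)$ at distance more than $\rho^{-j}$ from its frontier. Then $V'$ precedes $V$ by (ii). Also $V'$ does not cut $U$, so $U$ precedes $V'$ by induction. This proves the claim.

The vertices on shortest edge paths from the identity to a prefix of $W(z)$ are the products of the downward closed sets of letters of that prefix, and they span a convex subcomplex. By the claim, each such set is obtained from a prefix by deleting a bounded number of letters. So the CAT(0) geodesic to any prefix stays uniformly close to the path $W(z)$. It follows that $W(z)$ is at uniformly bounded Hausdorff distance from a geodesic ray. Let $\iota(z)$ be the endpoint of this ray.

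\emph{Continuity.} Fix $z$ and $j$, and let $z'$ be close to $z$. Up to level $j$, every letter of $W(z)$ occurs in $W(z')$ with the same bit. Each additional box of $W(z')$ has $g(z)$ on its frontier, so there are at most $d+1$ of them. Such a box is cut by every later box of $W(z')$ up to level $j$, since these contain $g(z)$ in their closures. By (i), the additional letters can be moved to the end. Thus the two prefixes of level $j$ are at distance at most $d+1$, and $\iota$ is continuous.

\emph{Injectivity.} Choose countably many pairs $(A,B)$ of disjoint closed subsets of $Z$, such that any two distinct points $z,z'$ satisfy $z\in A$ and $z'\in B$ for some pair. Fix a pair. The fibers of $g$ are totally disconnected, so by compactness no component of $g^{-1}(\overline V)$ meets both $A$ and $B$ once $V$ has high enough level. For such $V$ the bit can be chosen to be $1$ on $A$ and $0$ on $B$. Assign to each pair infinitely many ranges of levels $J<j\leq3(d+1)J$, with all ranges disjoint and high enough, and choose the bits in this way on those ranges. Choose them to be $0$ elsewhere.

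If $z\in A$ and $z'\in B$, compare the prefixes of length $3(d+1)J$. That of $W(z)$ has at least $2(d+1)J$ letters with bit $1$, and that of $W(z')$ has at most $(d+1)J$. Counting these letters is a homomorphism to $\Z$, so the distance between prefixes of equal length is unbounded. Hence $\iota(z)\neq\iota(z')$. Since $Z$ is compact, $\iota$ is an embedding.
\end{proof}

\end{document}
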